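# Rational points of affine Deligne–Lusztig varieties over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a non-archimedean local field, and let $X(\mu,\delta)_K$ be a closed affine Deligne–Lusztig variety of parahoric level, defined over a finite field. We prove that it has a rational point if and only if Frobenius fixes one of its geometric connected components. There is no restriction on the group, the level or the finite field. When Mazur's inequality is strict, the criterion is a single condition on the Kottwitz invariant of $\delta$. This is the finite field form of the Kottwitz–Rapoport non-emptiness conjecture, and it decides which twisted orbital integrals in Kottwitz's point counting formula are non-zero. We deduce a Honda–Tate theorem over a fixed finite field. The proof rests on a fixed point theorem for automorphisms of Euclidean buildings.

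## 1. Introduction

### 1.1 General context and motivation

Over an algebraically closed field, an isocrystal contains a lattice with a given Hodge polygon exactly when Mazur's inequality holds. For a reductive group $G$ with a parahoric subgroup $K$, such lattices become the points of an affine Deligne–Lusztig variety $X(\mu,b)_K$. Kottwitz and Rapoport [KR, Ra] conjectured that this variety is non-empty precisely when $[b]\in B(G,\mu)$. Following work of Wintenberger [Wi] and Gashi [Ga] on quasi-split groups, He [He2] proved the conjecture in general. The connected components have also been studied extensively; see [CKV, GLX].

These results produce points over an unspecified finite extension, whereas arithmetic applications require a prescribed field. Each term of Kottwitz's formula for the number of $\mathbb F_{p^r}$-points of a Shimura variety [Ko2, Ko3, KSZ] contains a twisted orbital integral. That integral is non-zero exactly when an affine Deligne–Lusztig variety has an $\mathbb F_{p^r}$-point. The effectivity criteria for Kottwitz triples in [Mi, §7] and [Le] leave this local question open. The Honda–Tate theory of [KMS] concerns isogeny classes over $\overline{\mathbb F}_p$. We are thus led to the following problem.

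**Question.** *When does an affine Deligne–Lusztig variety defined over a finite field have a point over that field?*

For $\mathrm{GL}_n$ with hyperspecial level and minuscule $\mu$, the answer is classical Dieudonné theory. We know of no criterion in the literature for a general group and level. This paper gives one.

### 1.2 Statement of main result

We fix the following notation, with the conventions of [GHN].

* $F$ is a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Its completed maximal unramified extension is $\breve F$, with Frobenius $\sigma$.
* $r\ge1$ is an integer, $\varphi=\sigma^r$, and $E=\breve F^{\varphi}$.
* $G$ is a connected reductive group over $F$, and $K\subset G(\breve F)$ is a $\sigma$-stable standard parahoric subgroup.
* $\kappa:G(\breve F)\to\Lambda$ is the Kottwitz homomorphism, where $\Lambda$ is the group of inertial coinvariants of $\pi_1(G)$.
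* $\mu$ is a dominant translation in the Iwahori–Weyl group $\widetilde W$ whose orbit under the finite Weyl group is $\varphi$-stable. Its Galois average is $\mu^\diamond$, and its admissible set is $\mathrm{Adm}(\mu)$.

For $\delta\in G(E)$, with Newton point $\bar\nu_\delta$, put
$$X(\mu,\delta)_K=\{gK\in G(\breve F)/K \;:\; g^{-1}\delta\sigma(g)\in K\,\mathrm{Adm}(\mu)\,K\}.$$
This is the set of $\overline{\mathbb F}_q$-points of a (perfect) scheme over $\mathbb F_{q^r}$ with Frobenius $\varphi$. By Lang's theorem its rational points are the $gK$ with $g\in G(E)$.

We write $\nu\ll\nu'$ if the image of $\nu'-\nu$ in the adjoint group is a combination of the simple coroots in which every coefficient is strictly positive.

**Theorem.** *Let $\delta\in G(E)$.*

1. *$X(\mu,\delta)_K$ has an $\mathbb F_{q^r}$-point if and only if $\varphi$ maps one of its connected components to itself.*
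2. *Suppose that $\bar\nu_\delta\ll\mu^\diamond$. Then $X(\mu,\delta)_K$ has an $\mathbb F_{q^r}$-point if and only if*
$$\kappa(\delta)-\kappa(t^\mu)\in(1-\sigma)\Lambda^{\varphi}.$$
*If $\Lambda$ is torsion-free, this condition is equivalent to $[\delta]\in B(G,\mu)$.*

The norm of $\delta$ need not be regular or semisimple. The proof does not use the known descriptions of the set of connected components.

### 1.3 Further details on main result

Let $\mathcal B$ be a Euclidean building of type $(W,S)$, with Weyl distance $d$. An automorphism $\theta$ has *type* $\varepsilon\in\mathrm{Aut}(W,S)$ if $d(\theta c,\theta c')=\varepsilon(d(c,c'))$ for all chambers $c,c'$. Its translation vector $\nu(\theta)$, and the vectors $\nu(a)$ and $\lambda(a)$ for $a\in\widehat W=W\rtimes\mathrm{Aut}(W,S)$, are recalled in Section 2.

Let $\Sigma\subset W\varepsilon$ be finite and non-empty, and put $\Sigma_n=\Sigma^n\varepsilon^{-n}\subset W$. We say that:

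* $\Sigma$ is *closed* if it is downward closed for the Bruhat order;
* $\Sigma$ is *gated* if $\Sigma^{-1}a$ has a least element for every $a\in\widehat W$;
* $\Sigma$ *outruns* $\theta$ if, for every chamber $c$ and every finite $Y\subset W$, we have $Y\,d(c,\theta^nc)\,Y\subset\Sigma_n$ for all large $n$.

**Lemma A.** *Suppose that every panel of $\mathcal B$ is finite, of cardinality congruent to $1$ modulo a fixed prime $p$. If $\Sigma$ is closed, is gated and outruns $\theta$, then some chamber $c$ satisfies $d(c,\theta c)\varepsilon\in\Sigma$.*

**Lemma B.**

1. *Lower Bruhat intervals and admissible sets are gated.*
2. *Let $\Sigma\subset W\varepsilon$ be closed. Suppose there are $g_n\in\Sigma^n$ with $\lambda(g_n)=n\nu'+O(1)$, where $\nu(\theta)\ll\nu'$. Then $\Sigma$ outruns $\theta$.*

Taking $\Sigma=\{a\le w\varepsilon\}$ and $g_n=(w\varepsilon)^n$ gives at once the following statement. It applies also to buildings that do not come from algebraic groups.

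**Corollary 1.** *Let $\mathcal B$ be as in Lemma A, and let $w\in W$. If $\nu(\theta)\ll\nu(w\varepsilon)$, then $d(c,\theta c)\le w$ for some chamber $c$.*

The Honda–Tate theorem is Corollary 2 in Section 4.4. It describes by explicit local conditions the Frobenius classes of $\mathbb F_{p^r}$-points for which Mazur's inequality is strict.

### 1.4 Examples

**The Mazur and Kottwitz conditions do not suffice.** Take $G=\mathrm{GL}_3$, $r=1$, $\mu=(1,0,0)$ and Iwahori level. Let $\delta=\mathrm{diag}(\varpi,\gamma)$, where $\varpi$ is a uniformizer and $\gamma\in\mathrm{GL}_2(\mathcal O_F)$ has irreducible reduction. Then $[\delta]\in B(G,\mu)$. A rational point would give a complete $\gamma$-stable lattice chain in $F^2$, and no such chain exists. So strictness is needed in part 2 of the theorem.

**Polarized isocrystals.** Let $(V,\Phi)$ be an isocrystal over $\mathbb F_{p^r}$ with all slopes in the open interval $(0,1)$. Suppose it has a symplectic form with $\langle\Phi x,\Phi y\rangle=p\,\sigma\langle x,y\rangle$. Part 2 for $\mathrm{GSp}_{2g}$ shows that $V$ contains a complete chain of Dieudonné lattices, self-dual up to a scalar, without any extension of the field.

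### Structure of the text

Section 2 collects standard material. Section 3 proves Lemmas A and B and involves no algebraic groups. Section 4 proves the main theorem and Corollary 2, using only the statements of the two lemmas.

## 2. Preliminaries

### 2.1 Review of the Bruhat order

We use the following setup.

* $(W,S)$ is a finite product of irreducible affine Coxeter systems. It acts on a Euclidean space $\mathbb A$ with bounded fundamental alcove $\mathfrak a$.
* $\mathrm{Aut}(W,S)$ acts on $\mathbb A$ by isometries preserving $\mathfrak a$. The length $\ell$ and the Bruhat order extend to $\widehat W$ in the usual way, and $[a]=\{a':a'\le a\}$.
* $o$ is a special vertex of $\mathfrak a$, with stabilizer $W_0$. For $a\in\widehat W$, $\lambda(a)$ is the dominant vector in the $W_0$-orbit of $a(o)-o$.

Some power of $a$ is a translation, so $\lambda(a^n)=n\,\nu(a)+O(1)$ for a dominant vector $\nu(a)$. For $a,a'\in W$ we have the standard implication
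$$\lambda(a')-\lambda(a)\text{ is a non-negative combination of simple coroots}\ \Longrightarrow\ a\le\max W_0a'W_0. \tag{2.1}$$

The Demazure product is defined by $[a][a']=[a*a']$. It is associative and order preserving. It lies in $[a]a'$, and it equals $aa'$ when the lengths add. In particular a product of closed sets is closed.

If $a=a'a''$ and the lengths add, we call $a'$ a *left factor* and $a''$ a *right factor* of $a$.

**Lemma 2.1.1.** *Let $\Sigma$ be closed and gated, and put $\rho(a)=\min\Sigma^{-1}a$.*

1. *For closed $Y$, we have $a\in\Sigma Y$ if and only if $\rho(a)\in Y$.*
2. *The map $\rho$ preserves the order, and $\rho(a*a')\le\rho(a)*a'$.*
3. *$\rho(a)$ is a right factor of $a$.*

*Proof.* Part 1 restates the definition. The closed set $\Sigma[\rho(a)]$ contains $[a]$, so $\Sigma[\rho(a)*a']$ contains $[a*a']$. Part 1 now gives part 2.

For part 3, write $a=u\rho(a)$ with $u\in\Sigma$. Passing to a reduced subword gives $a=u'a''$ with $u'\le u$, $a''\le\rho(a)$ and lengths adding. Since $u'\in\Sigma$, minimality forces $a''=\rho(a)$. ∎

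When $\Sigma$ is an interval, $\rho$ is the downward Demazure product studied in [He1].

### 2.2 Review of Euclidean buildings

We use the complete apartment system, and refer to [AB] for residues and projections. Apartments are convex, both for the metric and for galleries. An apartment that contains a chamber $c$ and meets a residue $R$ contains $\mathrm{proj}_Rc$.

The next lemma is the building form of the reduction to straight elements of He and Nie [HN].

**Lemma 2.2.1.** *Let $\theta$ be an automorphism of type $\varepsilon$. There are a point $y$ and an element $x\in W\varepsilon$ with the following properties, where $R$ is the residue of chambers containing $y$ and $J$ is its type.*

1. *The points $y_n=\theta^ny$, $n\in\mathbb Z$, coincide or lie in order on a geodesic line.*
2. *$xJx^{-1}=J$, and $\ell(x^nu)=n\ell(x)+\ell(u)$ for $n\ge0$ and $u\in W_J$.*
3. *$d(C,\theta^nC')\varepsilon^n\in W_Jx^n$ for $n\ge0$ and $C,C'\in R$.*

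*Proof.* By [Br], $\theta$ fixes a point or translates a geodesic line $L$. In the first case take a fixed point for $y$, and $x=\varepsilon$.

In the second case choose an apartment containing $L$. Choose $y\in L$ so that every wall through $y$ contains $L$. Identify the apartment with $\mathbb A$ so that $y\in\overline{\mathfrak a}$. Then $W_J$ is the pointwise stabilizer of $L$ in $W$.

Compose $\theta$ with a type preserving isomorphism $\theta\mathbb A\to\mathbb A$ fixing $L$. This gives an element of $W\varepsilon$ that agrees with $\theta$ on $L$, and so normalizes $W_J$. After multiplication by an element of $W_J$, it preserves the $W_J$-chamber containing $\mathfrak a$. Call the result $x$.

Then $xJx^{-1}=J$, and $x^n$ is minimal in $W_Jx^n=x^nW_J$. The walls separating $\mathfrak a$ from $x^n\mathfrak a$ are those crossing the segment $[y_0,y_n]$ transversally, and none of these passes through any $y_k$. This proves part 2. Part 3 holds because $\mathfrak a\in R$ and $x^n\mathfrak a\in\theta^nR$. ∎

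We put $\nu(\theta)=\nu(x)$. By part 3, every chamber $c$ satisfies
$$\lambda(d(c,\theta^nc))=n\,\nu(\theta)+O(1). \tag{2.2}$$

### 2.3 Review of affine Deligne–Lusztig varieties

Every element of $G(\breve F)$ is $\sigma$-conjugate to a lift of an element of $\widetilde W$. Hence $\delta\sigma$, acting on the building of $G^{\mathrm{ad}}$ over $\breve F$, has translation vector equal to the image of $\bar\nu_\delta$. If $X(\mu,\delta)_K\neq\emptyset$, then $\bar\nu_\delta\le\mu^\diamond$ [He2]. The map $\kappa:G(E)\to\Lambda^\varphi$ is surjective [Ko4, §7.7].

The set $\mathrm{Adm}(\mu)$ is the union of the intervals $[t^{z\mu}]$ for $z\in W_0$. We need two further results.

**Proposition 2.3.1** (Haines–He [HH, Proposition 4.1]). *Let $\mathcal C$ be a Weyl chamber, let $\mu_{\mathcal C}$ be the conjugate of $\mu$ in its closure, and let $u\in\mathrm{Adm}(\mu)$. Then $u\mathfrak a$ is obtained from $t^{\mu_{\mathcal C}}\mathfrak a$ by a sequence of reflections. Each of them moves the current alcove out of the half-space that contains the alcoves deep in $\mathcal C$.*

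Suppose that $[\delta]\in B(G,\mu)$. The pair $(\mu,\delta)$ is *Hodge–Newton decomposable* if there is a proper Galois-stable set $D$ of simple roots such that:

* $D$ contains every simple root orthogonal to $\bar\nu_\delta$;
* $\mu^\diamond-\bar\nu_\delta$ is a combination of the coroots of $D$.

In that case let $P$ be the parabolic subgroup of type $D$ containing the parabolic of the slope morphism $\nu_\delta$. Let $M$ be its Levi factor containing the centralizer of $\nu_\delta$.

**Proposition 2.3.2** (Görtz–He–Nie [GHN, Theorem A]). *In this situation $X(\mu,\delta)_K$ is a union of open and closed subschemes*
$$h\cdot X^{M'}\big(\mu_{P'},\,h^{-1}\delta\sigma(h)\big)_{K\cap M'(\breve F)}.$$
*Here $(P',M')$ is a semistandard parabolic pair defined over $F$, and $h\in G(\breve F)$ conjugates $(P',M')$ to $(P,M)$. The element $\mu_{P'}$ is a conjugate of $\mu$ that is dominant for a Borel subgroup of $P'$.*

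## 3. Proofs of Lemma A and Lemma B

In Sections 3.1–3.3 we assume the hypotheses of Lemma A, and we take $y,R,J,x$ from Lemma 2.2.1. We also put:

* $\eta(u)=xux^{-1}$ for $u\in W_J$;
* $b_n=\varepsilon^{-n}x^n\in W$, so that $b_n$ is a right factor of $b_{n+1}$.

We call $u\in W_J$ *full* if its support meets every $\eta$-orbit in $J$. We write $w_J$ for the longest element of $W_J$.

### 3.1 A congruence in a finite residue

The following statement of Chevalley–Warning type uses the action of the $0$-Hecke algebra on functions modulo $p$. It is the only step that uses the hypothesis on panels.

**Lemma 3.1.1.** *Let $u\in W_J$ be full. The number of $C\in R$ with $d(C,\theta C)\varepsilon\in x[u]$ is congruent to $1$ modulo $p$.*

*Proof.* *An automorphism of $R$.* Put $\psi(C)=\mathrm{proj}_R(\theta C)$. By Lemma 2.2.1, $x\varepsilon^{-1}$ is the shortest distance from $R$ to $\theta R$, and the gate property gives
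$$d(C,\theta C')\varepsilon=d(C,\psi C')\,x,\qquad d(\psi C,\theta C')\varepsilon=x\,d(C,C').$$
Hence $d(\psi C,\psi C')=\eta(d(C,C'))$, and $\psi$ permutes the finite set $R$. We must count the $C$ with $d(C,\psi C)\le\eta(u)$.

*Hecke operators modulo $p$.* For $z\in W_J$ let $\Pi_z$ be the $R\times R$ matrix over $\mathbb F_p$ whose $(C,C')$ entry is $1$ if $d(C,C')\le z$, and $0$ otherwise. We claim that $\Pi_z\Pi_s=\Pi_{z*s}$ for $s\in J$.

In the $s$-panel $\mathcal P$ of $C'$, one chamber is at some distance $m$ from $C$, and the others are at distance $ms>m$. The number of chambers of $\mathcal P$ at distance $\le z$ from $C$ is $0$ if $m\not\le z$. Otherwise it is $1$ or $|\mathcal P|\equiv1$. Since $m\le z$ is equivalent to $d(C,C')\le z*s$, the claim follows.

Thus $\Pi_z\Pi_{z'}=\Pi_{z*z'}$. The matrix $\Pi_{w_J}$ has all entries $1$ and is idempotent, so $|R|\equiv1\pmod p$.

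*The trace.* Let $A$ be the matrix with entries $\Pi_{\eta(u)}(C,\psi C')$. Its trace is our count modulo $p$. The entries of $A^n$ are
$$\Pi_{\eta(u)*\eta^2(u)*\cdots*\eta^n(u)}(C,\psi^nC').$$
As $u$ is full, the subscript equals $w_J$ for large $n$. Taking for $n$ a large power of $p$, we obtain $\operatorname{tr}A=\operatorname{tr}(A^n)=|R|=1$ in $\mathbb F_p$. ∎

### 3.2 An order preserving iteration

Laffaille [La] constructs strongly divisible lattices by iterating an operator on lattices. We use a similar device on the Bruhat order.

**Lemma 3.2.1.** *There are a right factor $v\in W$ of some $b_n$ and a full element $u^*\in W_J$ such that $vxuv^{-1}\in\Sigma$ for all $u\le u^*$.*

*Proof.* With $\rho$ as in Lemma 2.1.1, define an order preserving map
$$f:W\to W,\qquad f(a)=\rho(a*x).$$
Lemma 2.1.1(2) and induction give $f^n(a)\le\rho^n(a)*x^n$. If $a\in\Sigma_n$, then $\rho^n(a)=\varepsilon^{-n}$ by Lemma 2.1.1(1). Therefore
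$$a\in\Sigma_n\ \Longrightarrow\ f^n(a)\le b_n. \tag{3.1}$$

*Consequences of outrunning.* The sets $\Sigma_n$ are closed, and they increase because $\varepsilon\in\Sigma$. Fix $C\in R$ and put $d_n=d(C,\theta^nC)$. Any $a\in W$ satisfies $a\le a*d_n\in[a]d_n$. So $a\in\Sigma_n$ for large $n$.

Let $e$ be the order of $\varepsilon$, and write $n=n'+j$ with $e\mid n'$ and $0\le j<e$. Then
$$b_{n+1}=b_{j+1}x^{n'},\qquad d_n\in W_J\,x^{n'}(x^j\varepsilon^{-j}).$$
Hence $b_{n+1}\in Yd_nY$ for a finite set $Y$ independent of $n$. So there is $N\ge1$ with $b_{n+1}\in\Sigma_n$ for all $n\ge N$.

*All orbits are eventually bounded by $b_N$.* By (3.1), each orbit of $f$ meets $[b_n]$ for some $n\geq N$. Also $f^n(b_{n+1})\le b_n$ for $n\ge N$. Hence each orbit meets $[b_N]$.

Since $b_N\in\Sigma_N\subset\Sigma_{N+1}$, we have
$$f^N(b_N)\le b_N,\qquad f^{2N+1}(b_N)\le f^N(b_{N+1})\le b_N.$$
The integers $N$ and $2N+1$ are coprime, so $f^k(b_N)\le b_N$ for all large $k$. Thus every orbit eventually stays in the finite set $[b_N]$.

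*The greatest periodic point.* It follows that the set $\mathcal E$ of periodic points of $f$ lies in $[b_N]$, and that $f^k(b_N)\in\mathcal E$ for large $k$. Since $f$ permutes $\mathcal E$, every element of $\mathcal E$ is $\le f^k(b_N)$. So for all large $k$, the element $f^k(b_N)$ is the greatest element $v$ of $\mathcal E$. In particular $f(v)=v$.

Let $a$ be a right factor of a power of $x$. By Lemma 2.2.1(2), lengths add in the products $au$ and $axu$ for $u\in W_J$. Moreover $ax$ is again a right factor of a power of $x$, and so is $f(a)=\rho(ax)$, by Lemma 2.1.1(3). Starting from $a=b_N$, we see that $v$ is a right factor of some $x^n$, hence of $b_n$. We also have $\rho(vx)=v$.

*The element $u^*$.* For $u\in W_J$, Lemma 2.1.1(2) gives $v\le\rho(vxu)\le vu$. Since $v$ is minimal in $vW_J$, we can write
$$\rho(vxu)=v\,\pi(u),\qquad \pi(u)\le u.$$
Put $U=\{u\in W_J: vxuv^{-1}\in\Sigma\}$. Then $u\in U$ if and only if $\pi(u)=1$. As $\pi$ preserves the order, $U$ is closed.

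Let $u^*=w_J\,\pi(w_J)^{-1}$. We have $vxw_J\in\Sigma\, v\,\pi(w_J)$, so $u^*\in U$. For any $u\in U$, the factorization
$$vxw_J=(vxuv^{-1})\cdot vu^{-1}w_J$$
shows that $\pi(w_J)\le u^{-1}w_J$. Multiplication by $w_J$ reverses the order on $W_J$, so $u\le u^*$. Thus $U=[u^*]$.

*The element $u^*$ is full.* Suppose that an $\eta$-orbit $\mathcal O\subset J$ does not meet $U$. Then $\pi(t)=t$ for all $t\in\mathcal O$, and hence
$$f(vt)=\rho\big(vx\,\eta^{-1}(t)\big)=v\,\eta^{-1}(t).$$
So $vt$ is a periodic point of $f$ with $vt>v$. This contradicts the choice of $v$. ∎

### 3.3 Moving back along the axis

**Lemma 3.3.1.** *Let $C\in R$, put $z=d(C,\theta C)\varepsilon$, and let $v\in W$ be a right factor of $b_n$. Then some chamber $c$ satisfies $d(c,\theta c)\varepsilon=vzv^{-1}$.*

*Proof.* Let $B$ be the projection of $C$ to $\theta^{-n}R$. By Lemma 2.2.1, $d(B,C)=b_n$. So there is a chamber $c$ on a minimal gallery from $B$ to $C$ with $d(c,C)=v$.

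Let $\mathcal A$ be an apartment containing $B$ and $\theta C$. Since $z\in xW_J$, the lengths add in $b_nz$. Therefore $C$ lies on a minimal gallery from $B$ to $\theta C$, and $\mathcal A$ contains $C$ and $c$.

The apartment $\mathcal A$ contains $y_{-n}$ and $y_1$, hence also $y_{1-n}$. It therefore meets $\theta^{1-n}R$ and contains the projection of $\theta C$ to that residue, which is $\theta B$. So it also contains $\theta c$, which lies on a minimal gallery from $\theta B$ to $\theta C$.

Weyl distances multiply within an apartment. Thus
$$d(c,\theta c)=v\cdot d(C,\theta C)\cdot\varepsilon(v)^{-1},$$
which is the assertion. ∎

### 3.4 Completion of the proofs

*Proof of Lemma A.* Take $v$ and $u^*$ from Lemma 3.2.1. By Lemma 3.1.1 there is $C\in R$ with $d(C,\theta C)\varepsilon=xu$ for some $u\le u^*$. Lemma 3.3.1 gives a chamber $c$ with $d(c,\theta c)\varepsilon=vxuv^{-1}$, and this element lies in $\Sigma$. ∎

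*Proof of Lemma B.* An element $m$ is the least element of $\Sigma^{-1}a$ exactly when
$$a\in\Sigma Y\iff m\in Y\qquad\text{for every closed }Y. \tag{3.2}$$

*Intervals.* For $s\in S$ and closed $Y$, we have $a\in[s]Y$ if and only if $\min(a,sa)\in Y$. Iterating along a reduced word for $w$ proves (3.2) for $\Sigma=[w]$.

*Admissible sets.* Let $\Sigma=\mathrm{Adm}(\mu)$. Suppose first that $a\mathfrak a$ is very deep in a Weyl chamber $\mathcal C$. Then each of the finitely many reflections in Proposition 2.3.1 moves an alcove $z\mathfrak a$ to the side of its wall opposite to $a\mathfrak a$. Such a reflection increases $z^{-1}a$ in the Bruhat order. Hence $t^{-\mu_{\mathcal C}}a$ is the least element of $\Sigma^{-1}a$.

Next, suppose that (3.2) holds for $(a,m)$ and that $as<a$. For closed $Y$,
$$as\in\Sigma Y\iff a\in\Sigma Y[s]\iff m\in Y[s]\iff\min(m,ms)\in Y.$$
So the existence of a least element passes from $a$ to its left factors.

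Finally, every $a$ is a left factor of an element whose alcove is arbitrarily deep in a Weyl chamber. To find one, prolong a generic segment from $\mathfrak a$ to $a\mathfrak a$. This proves part 1.

*Outrunning.* Let $S'$ be the union of the $\varepsilon$-orbits of those $s\in S$ with $s\varepsilon\in\Sigma$. Then $\Sigma^n\subset W_{S'}\varepsilon^n$. If $S'\ne S$, the projection of $\lambda(g_n)$ to some irreducible factor is bounded. Then $\nu'$ vanishes on that factor, which contradicts $\nu(\theta)\ll\nu'$ because $\nu(\theta)$ is dominant. So $S'=S$.

Let $e$ be the order of $\varepsilon$. It follows that $S\cup\{1\}\subset\Sigma^e$, and so $W_0\subset\Sigma^k$ for some multiple $k$ of $e$. With $n'=e\lfloor n/e\rfloor$, the closed set $\Sigma_n$ contains
$$\Sigma^{n'}\supset W_0\,g_{n'-2k}\,W_0 .$$
By (2.2), the elements $a\in Yd(c,\theta^nc)Y$ satisfy
$$\lambda(g_{n'-2k})-\lambda(a)=n(\nu'-\nu(\theta))+O(1).$$
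For large $n$ all coefficients of this vector are positive, and (2.1) gives $a\in\Sigma_n$. ∎

## 4. Proof of the main theorem and a Honda–Tate theorem

### 4.1 Descent to a finite residue field

Let $H$ be an adjoint group over $F$, and let $\breve{\mathcal B}$ be its building over $\breve F$, of type $(\breve W,\breve S)$. We use the following facts from Bruhat–Tits theory [Ti].

* The $\varphi$-stable alcoves of $\breve{\mathcal B}$ are the chambers of the building $\mathcal B$ of $H$ over $E$. The group $H^{\mathrm{sc}}(E)$ permutes them transitively.
* The Weyl group of $\mathcal B$ is $W=\breve W^\varphi$, and the Weyl distance is obtained by restriction.
* The simple reflections of $W$ are the longest elements $w_O$ of the finite subgroups generated by $\varphi$-orbits $O\subset\breve S$. Lengths add in $W$ exactly when they add in $\breve W$.
* Each panel of $\mathcal B$ has $1+p^k$ chambers for some $k\geq1$.

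The Bruhat order of $W$ is the restriction of that of $\breve W$. This known fact follows by induction on the length. Indeed, if $w_Oa'<a'$, then in both groups $a\le a'$ is equivalent to $\min(a,w_Oa)\le w_Oa'$.

**Lemma 4.1.1.** *Let $\theta$ be an automorphism of $\breve{\mathcal B}$ of type $\varepsilon$ that commutes with $\varphi$. Let $\breve\Sigma\subset\breve W\varepsilon$ be closed, gated and $\varphi$-stable, and suppose that it outruns $\theta$. Then some $\varphi$-stable alcove $c$ satisfies $d(c,\theta c)\varepsilon\in\breve\Sigma$.*

*Proof.* Put $\Sigma_1=\breve\Sigma_1\cap W$ and $\Sigma=\Sigma_1\varepsilon$. This set is closed.

For $a\in W$, the least element $m$ of $\breve\Sigma_1^{-1}a$ is fixed by $\varphi$, by uniqueness. Hence $am^{-1}\in\Sigma_1$, and $\Sigma$ is gated.

We claim that $\Sigma_n=\breve\Sigma_n\cap W$. Suppose that $a\in W$ lies in $\breve\Sigma_n=\breve\Sigma_1\,\varepsilon(\breve\Sigma_{n-1})$. Then $m$ lies in the closed set $\varepsilon(\breve\Sigma_{n-1})$. By induction it lies in $\varepsilon(\Sigma_{n-1})$, so $a=(am^{-1})m\in\Sigma_n$. This proves the claim.

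Therefore $\Sigma$ outruns the restriction of $\theta$ to $\mathcal B$, and Lemma A applies. ∎

### 4.2 The indecomposable case

Suppose in this subsection that $G^{\mathrm{ad}}=G_1\times G_0$ over $F$, where:

* $\bar\nu_\delta\ll\mu^\diamond$ in $G_1$;
* $\mu$ has trivial image in $G_0$.

Let $\mathfrak f_0$ be the facet determined by $K$ in the building of $G_0$ over $\breve F$.

**Lemma 4.2.1.** *If $\kappa(\delta)=\kappa(t^\mu)$ and $\delta\mathfrak f_0=\mathfrak f_0$, then $X(\mu,\delta)_K$ has an $\mathbb F_{q^r}$-point.*

*Proof.* Write the affine Weyl group as $\breve W_1\times\breve W_0$, according to the two factors. Then $\mathrm{Adm}(\mu)\subset\breve W_1\tau$, where $\tau$ has length zero and acts trivially on the apartment of $G_0$.

On the building of $G_1$, the automorphism $\theta=\delta\sigma$ has type $\tau\sigma$ and commutes with $\varphi$. Let $\breve\Sigma$ be the image of $\mathrm{Adm}(\mu)\sigma$. It is closed and $\varphi$-stable, and it is gated by Lemma B(1).

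Let $\mu_i$ be the dominant conjugate of $\sigma^i(\mu)$. Then $\breve\Sigma^n$ contains
$$g_n=t^{\mu_0+\cdots+\mu_{n-1}}\sigma^n,\qquad\lambda(g_n)=n\mu^\diamond+O(1).$$
So $\breve\Sigma$ outruns $\theta$, by Lemma B(2).

Lemma 4.1.1 now gives $h\in G_1^{\mathrm{sc}}(E)$ such that $h^{-1}\delta\sigma(h)$ lies in the Iwahori double coset of $a_0a_1\tau$, where $a_i\in\breve W_i$ and $a_1\tau\in\mathrm{Adm}(\mu)$. The element $h^{-1}\delta\sigma(h)$ still stabilizes $\mathfrak f_0$. Hence $a_0$ stabilizes $\mathfrak f_0$ and has a representative in $K$. So $hK$ is a rational point. ∎

**Lemma 4.2.2.** *If $\varphi$ fixes a connected component $Z$ of $X(\mu,\delta)_K$, then $X(\mu,\delta)_K$ has an $\mathbb F_{q^r}$-point.*

*Proof.* Let $K_0\subset G_0(\breve F)$ be the parahoric subgroup of $\mathfrak f_0$, and let $\delta_0$ be the image of $\delta$ in $G_0$. The projection to $G_0(\breve F)/K_0$ maps $X(\mu,\delta)_K$ into
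$$\{g_0K_0:\ g_0^{-1}\delta_0\sigma(g_0)\in K_0\}.$$
By Lang's theorem this set is a translate of $G_0(F)/K_0^\sigma$, so it is discrete. Hence $g\mathfrak f_0$ is independent of $gK\in Z$. So is $\kappa(g)$, which is locally constant. Both are therefore fixed by $\varphi$.

Choose $h\in G(E)$ with $\kappa(h)=\kappa(g)$. The facet $h^{-1}g\mathfrak f_0$ is $\varphi$-stable and has the type of $\mathfrak f_0$. By Lang's theorem it equals $h'\mathfrak f_0$ for some $h'\in G_0^{\mathrm{sc}}(E)$.

The element $g'=hh'\in G(E)$ has $\kappa(g')=\kappa(g)$ and $g'\mathfrak f_0=g\mathfrak f_0$. So $g'^{-1}\delta\sigma(g')$ satisfies the hypotheses of Lemma 4.2.1. Translating the resulting point by $g'$ finishes the proof. ∎

### 4.3 Completion of the proof

*Part 1.* A rational point lies on a $\varphi$-stable component. For the converse, let $Z$ be such a component. We argue by induction on the semisimple rank of $G$.

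Suppose that $(\mu,\delta)$ is Hodge–Newton decomposable. Then $Z$ is a connected component of one of the pieces in Proposition 2.3.2. That piece does not change if $h$ is multiplied on the right by an element of $M'(\breve F)$.

The slope morphism $\nu_\delta$ is defined over $E$, hence so is $(P,M)$. Two parabolic pairs over $E$ of the same type are conjugate under $G(E)$, and the normalizer of the pair $(P',M')$ is $M'$. We may therefore take $h\in G(E)$, so that $h^{-1}\delta\sigma(h)\in M'(E)$.

The orbit of $\mu_{P'}$ under the Weyl group of $M'$ is determined by $P'$ and by the Weyl orbit of $\mu$, so it is $\varphi$-stable. The induction hypothesis for $M'$ now gives a rational point.

Suppose instead that $(\mu,\delta)$ is not decomposable, and write $\mu^\diamond-\bar\nu_\delta=\sum c_\alpha\alpha^\vee$ with $c_\alpha\ge0$. If $c_\alpha=0$, then $\langle\alpha,\bar\nu_\delta\rangle=0$, since otherwise we could take for $D$ the complement of the Galois orbit of $\alpha$. Hence
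$$0\le\langle\alpha,\mu^\diamond\rangle=\sum_{\beta\ne\alpha}c_\beta\langle\alpha,\beta^\vee\rangle\le0 .$$
So $c_\beta=0$ for all neighbours $\beta$ of $\alpha$. On each $F$-simple factor of $G^{\mathrm{ad}}$, therefore, either all $c_\alpha$ are positive, or $\mu^\diamond$ vanishes and with it $\mu$. Lemma 4.2.2 applies.

*Part 2.* A rational point $gK$ gives $\kappa(\delta)-\kappa(t^\mu)=(1-\sigma)\kappa(g)$ with $\kappa(g)\in\Lambda^\varphi$. Conversely, assume the stated condition. Since $\kappa(G(E))=\Lambda^\varphi$, we can $\sigma$-conjugate $\delta$ under $G(E)$ so that $\kappa(\delta)=\kappa(t^\mu)$. Lemma 4.2.1 with $G_0=1$ then gives a rational point.

Finally, suppose that $\Lambda$ is torsion-free and $[\delta]\in B(G,\mu)$. Then $\kappa(\delta)-\kappa(t^\mu)=(1-\sigma)\xi$ for some $\xi\in\Lambda$. The left side is fixed by $\varphi$, so $(1-\varphi)^2\xi=0$. As $\varphi$ has finite order on $\Lambda$, we get $\xi\in\Lambda^\varphi$. ∎

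### 4.4 Honda–Tate theory over a fixed finite field

We use the following setup.

* $(G,X)$ is a Shimura datum with $G^{\mathrm{der}}$ simply connected, and $K_p$ is hyperspecial.
* $\mathbb F_{p^r}$ contains the residue field of the reflex field at a chosen place above $p$.
* $\mu=\mu_h^{-1}$, and $\phi_r$ is the characteristic function of the double coset of $\mu(p)$ in $G(\mathbb Q_{p^r})$.
* $l\neq p$ is a prime, and $K_l$ is so small that $K^p=K_lK'$ is sufficiently small for every compact open $K'\subset G(\mathbb A_f^{p,l})$.

Let $\mathscr S$ be the integral model of level $K_pK^p$, and let $\mathcal F_\xi$ be the $l$-adic sheaf attached to an algebraic representation $\xi$. Kottwitz's fixed point formula is
$$\sum_{z\in\mathscr S(\mathbb F_{p^r})}\operatorname{tr}(\mathrm{Frob}_z\mid\mathcal F_\xi)=\sum_{\substack{(\gamma_0,\gamma,\delta)\\ \alpha(\gamma_0,\gamma,\delta)=0}}c(\gamma_0,\gamma,\delta)\,\mathrm O_\gamma(1_{K^p})\,\mathrm{TO}_\delta(\phi_r)\operatorname{tr}\xi(\gamma_0). \tag{LK}$$
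The sum is over Kottwitz triples, and the constants $c$ are positive [Ko2, §§2–3].

For PEL types A and C, (LK) holds for every $r$ [Ko3, §19]. For abelian type with cuspidal centre it is the count underlying [KSZ, Theorem 2], which allows general Hecke correspondences and is stated for large $r$. We therefore keep (LK) as an explicit hypothesis.

By the main theorem, $\mathrm{TO}_\delta(\phi_r)\ne0$ exactly when Frobenius fixes a component of $X(\mu,\delta)_{K_p}$. When Mazur's inequality is strict, we can eliminate $\gamma$, $\delta$ and $\alpha$ altogether.

Say that a semisimple $\gamma_0\in G(\mathbb Q)$ *occurs over $\mathbb F_{p^r}$* if, for some $K'$, there is $z\in\mathscr S(\mathbb F_{p^r})$ with $\operatorname{tr}(\mathrm{Frob}_z\mid\mathcal F_\xi)=\operatorname{tr}\xi(\gamma_0)$ for all $\xi$. Let $I_0$ be the centralizer of $\gamma_0$. Let $\nu_{\gamma_0}$ be the rational cocharacter recording the $p$-adic valuations of the eigenvalues of $\gamma_0$; it is central in $I_0$.

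**Corollary 2.** *Assume (LK) for all $K'$, as holds for PEL types A and C. Let $\gamma_0\in G(\mathbb Q)$ be semisimple with $\frac1r\bar\nu_{\gamma_0}\ll\mu^\diamond$. Then $\gamma_0$ occurs over $\mathbb F_{p^r}$ if and only if the following conditions hold.*

1. *$\gamma_0$ is elliptic in $G(\mathbb R)$.*
2. *The eigenvalues of $\gamma_0$ in a faithful representation are units away from $p$, and its stable class in $G(\mathbb Q_l)$ meets $K_l$.*
3. *$\frac1r\nu_{\gamma_0}$ is the slope morphism of some $b\in I_0(\breve{\mathbb Q}_p)$ with $\kappa(b)\equiv\kappa(t^\mu)$ modulo $(1-\sigma)\pi_1(G)$.*

*Proof.* Characters span the invariant regular functions on $G$, so (LK) can be separated according to semisimple classes. Thus $\gamma_0$ occurs if and only if, for some $K'$, it belongs to a triple with $\alpha=0$ whose two orbital integrals are non-zero.

*Necessity.* Conditions 1 and 2 are immediate. Write the norm of $\delta$ as $N\delta=g\gamma_0g^{-1}$ with $g\in G(\breve{\mathbb Q}_p)$. Then $b=g^{-1}\delta\sigma(g)$ lies in $I_0(\breve{\mathbb Q}_p)$ [Ko2, §2]. The cocharacter $r\nu_\delta$ records the valuations of the eigenvalues of $N\delta$; see [Ke, §§3.2–3.3]. Hence $r\nu_b=\nu_{\gamma_0}$. The condition on $\kappa(b)$ is part of the definition of a triple.

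*Construction of $\delta$.* Assume conditions 1–3. Write
$$\gamma_0^{-1}(b\sigma)^r=b'\sigma^r,\qquad N_r=1+\sigma+\cdots+\sigma^{r-1}.$$
As $\gamma_0$ is central in $I_0$, the slope morphism of $b'$ relative to $\sigma^r$ is trivial. So its Kottwitz invariant in $\pi_1(G)_{\sigma^r}$ is torsion. This invariant is represented by the $\sigma^r$-invariant element $N_r\kappa(t^\mu)-\kappa(\gamma_0)$. Since $\pi_1(G)$ is torsion-free, that element is zero.

By Kottwitz's classification [Ko4, §4.13], $b'=g^{-1}\sigma^r(g)$ for some $g$. Put $\delta=gb\sigma(g)^{-1}$. Conjugation by $g$ carries the commuting elements $b\sigma$ and $b'\sigma^r$ to $\delta\sigma$ and $\sigma^r$. Hence $\delta\in G(\mathbb Q_{p^r})$ and $N\delta=g\gamma_0g^{-1}$. Part 2 of the main theorem gives $\mathrm{TO}_\delta(\phi_r)>0$.

*Construction of $\gamma$.* Start with $\gamma=\gamma_0$ away from $p$ and $l$, and with $\gamma_l\in K_l$ as in condition 2. We correct $\alpha$ at one auxiliary prime, as in [Ko2, §7].

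Choose a prime $l'\ne p,l$ whose decomposition group acts on $Z(\widehat I_0)$ through a complex conjugation. By condition 1, its invariants in $Z(\widehat I_0)/Z(\widehat G)$ are finite. So the map $\mathfrak K(I_0/\mathbb Q)\to\mathfrak K(I_0/\mathbb Q_{l'})$ of [Ko1, §4] is injective. Dually,
$$\ker\big(H^1(\mathbb Q_{l'},I_0)\to H^1(\mathbb Q_{l'},G)\big)\longrightarrow\mathfrak K(I_0/\mathbb Q)^D$$
is surjective. We can therefore replace $\gamma_{l'}$ by a stable conjugate so that $\alpha(\gamma_0,\gamma,\delta)=0$.

By condition 2, the component of $\gamma$ away from $p$ and $l$ generates a relatively compact subgroup. It therefore lies in a compact open subgroup $K'$. For this $K'$ we have $\mathrm O_\gamma(1_{K^p})>0$, so $\gamma_0$ occurs. ∎
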